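\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}
\newtheorem{corollaryintr}[theoremintr]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\BP}{\mathbf{BP}}
\newcommand{\BoP}{\mathbf{BoP}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\EM}{\mathbf{M}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\kM}{\mathbf{k}^{\mathrm{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KW}{\mathbf{K}^{\mathrm{W}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
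\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hyp}{\mathsf{h}}
\newcommand{\sph}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The Milnor--Witt stems of $\MSL$]{The homotopy type and the Milnor--Witt stems of special linear algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the special linear algebraic cobordism spectrum $\MSL$ at every prime and over every field. At the prime $2$ it is a sum of shifts of the motivic Brown--Peterson spectrum and of a motivic version of Pengelley's spectrum $\BoP$. We then compute, up to extensions, the kernel and cokernel of the map from $\MSL$ to very effective hermitian $K$-theory in every Milnor--Witt stem, over every field, and without inverting the characteristic. This was known up to the third stem. In particular, the map is surjective in all stems not divisible by $4$.
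\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's slice filtration plays the role of the Postnikov tower in stable motivic homotopy theory. The slices of cobordism and $K$-theory spectra are Eilenberg--MacLane spectra, so their homotopy groups over a field can be approached from motivic cohomology. The hard part is to find the differentials. Over a general field this has mostly been done one Milnor--Witt stem $\pi_m=\bigoplus_n\pi_{m+n,n}$ at a time.

This paper concerns the spectrum $\MSL$ of Panin and Walter \cite{PW}. Its $\eta$-periodic homotopy groups were computed in \cite{BH20}, its geometric diagonal in \cite{Zol}, and its first stem in \cite{Nan}; see \cite{NZ} for the metalinear variant. The closest work is that of Nandy, R\"ondigs and Zolotarev \cite{NRZ}. Away from the characteristic, they determined the slices of $\MSL$. They proved that $\pi_m\MSL\to\pi_m\kq$ is bijective for $m\le2$, and surjective for $m=3$ with kernel an explicit quotient of Milnor $K$-theory. They also decomposed $\MSL\otimes\QQ$ and asked for the homotopy type of $\MSL$ at a prime. Bachmann and Hopkins \cite{BH26} have since proved the Hopkins--Morel equivalence at the characteristic, so the slice computation of \cite{NRZ} now holds integrally with the same proof.

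We answer the question about the homotopy type, and we extend the computation of stems to all $m$. Write $\T^q=\Sigma^{2q,q}$, let $\BP$ be the motivic Brown--Peterson spectrum, and let $\JJ$ be the set of partitions with no part equal to $1$, the empty one included.

\begin{theoremintr}\label{A}
Localize at a prime $\ell$.
\begin{enumerate}
\item Let $\ell=2$. Over any scheme on which $2$ is invertible or zero, there is a motivic spectrum $\BoP$ with $\BoP/\eta\cong\bigoplus_{d\ge0}\T^{4d}\BP$ and
\[\MSL\cong\bigoplus_{J\in\JJ}\T^{4|J|}\BoP\oplus\bigoplus_q\T^q\BP^{n_q},\]
where $(1+t)\sum n_qt^q=\prod_{i\ne2,\,i\ne2^j-1}(1-t^i)^{-1}-\prod_{i\ge1}(1-t^{4i})^{-1}$. The orientation $\MSL\to\kq$ is the projection onto the summand $J=\emptyset$ followed by a map $\BoP\to\kq$.
\item Let $\ell$ be odd. Over any scheme,
\[\MSL\cong\bigoplus_q\T^q\BP^{n_q}\oplus\bigl(\mathbf{MSO}\wedge\sph[\rho^{-1}]\bigr),\qquad\sum n_qt^q=\prod_{i\ge2,\,i\ne\ell^j-1}(1-t^i)^{-1}.\]
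\end{enumerate}
\end{theoremintr}

Let $\Phi$ be the fiber of $\BoP\to\kq$, and let $F$ be a field. By Theorem~\ref{A}, expressing $\pi_*\MSL$ in terms of $\pi_*\kq$ amounts to computing $\pi_*\BP$, $\pi_*\Phi$, and the connecting map $\partial$ in
\[\cdots\to\pi_m\Phi\to\pi_m\BoP\to\pi_m\kq\xrightarrow{\partial}\pi_{m-1}\Phi\to\cdots.\]
The summand $\mathbf{MSO}\wedge\sph[\rho^{-1}]$ contributes $\mathbf W(F)\otimes\pi_m\mathbf{MSO}_{(\ell)}$ in each weight \cite{Bac18}.

Put $\HH_c=\bigoplus_wH^{w-c,w}(F,\Z_{(2)})$. If $\operatorname{char}F\ne2$, the reduction of $x\in\HH_c$ modulo $2$ is $\tau^c\bar x$ for a unique $\bar x\in\kM(F)=\KM(F)/2$. For even $c\ge0$ let $\eps_c\in H^{1,c+1}$ be the integral Bockstein of $\tau^{c+1}$. For $j\geq1$ define
\[\theta_j\colon\HH_{c+2^j}\to\HH_c,\qquad x\mapsto\bar x\,\rho^{2^{j+1}-2}\eps_c.\]
In characteristic $2$, every expression containing $\eps_c$ is read as zero.

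Let $v$ be a monomial in variables $v_j$ of degree $|v_j|=2^j-1$, and let $e(v)$ be the least index occurring in it. Let $\nu(c)$ be the $2$-adic valuation of $c$, and put $e(1)=\nu(0)=\infty$. For $1\le k\le\infty$ set $G\langle k\rangle=\bigoplus G_{c,v}\cdot v$, where $c\ge0$, the monomial $v$ involves only $v_j$ with $j\le k$, and
\[G_{c,v}=\begin{cases}\ker(\theta_{\nu(c)})\subseteq\HH_c&\text{if }c>0\text{ and }1\le\nu(c)\le\min(e(v),k),\\ \HH_c/\theta_{e(v)}\HH_{c+2^{e(v)}}&\text{if }e(v)<\nu(c),\\ \HH_c&\text{otherwise.}\end{cases}\]
A symbol of degree $q$ has bidegree $(2q,q)$ and slice filtration $q$. Thus $G_{c,v}\cdot v$ lies in the stem $c+|v|$. Finally, put $k(d)=\lfloor\log_24d\rfloor$, and let $t_0,t_1,t_2,\ldots=0,1,2,4,8,9,\ldots$ be the nonnegative integers congruent to $0$, $1$, $2$ or $4$ modulo $8$.

\begin{theoremintr}\label{B}
Let $F$ be any field. At an odd prime, the slice spectral sequence of $\BP$ collapses at $E^1$. At the prime $2$ the following holds, where $\gr$ refers to the slice filtration, which is finite in each stem.
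\begin{enumerate}
\item $\gr\pi_*\BP\cong G\langle\infty\rangle$ and $\gr\pi_*\Phi\cong\bigoplus_{d\ge1}G\langle k(d)\rangle\cdot y_d$, where $|y_d|=4d-1$.
\item The map $\partial\colon\pi_m\kq\to\pi_{m-1}\Phi$ is zero unless $m=4i>0$.
\item Let $d_0<\dots<d_{\alpha-1}=i$ be the distinct nonzero residues of $i$ modulo powers of $2$. Then
\[\gr\partial(\pi_{4i}\kq)=\bigoplus_{j<\alpha}S_j\,\rho^{8d_j-2-t_j}\eps_{4(i-d_j)}\cdot y_{d_j}\subseteq\bigoplus_{j<\alpha}\HH_{4(i-d_j)}\cdot y_{d_j}.\]
Here $S_j=\kM(F)$ if $j\equiv1,2\pmod4$, and $S_j=\{\bar x\mid x\in\HH_{4i-t_j/2}\}$ if $j\equiv0,3\pmod 4$.
\end{enumerate}
\end{theoremintr}

For $m\le3$ this recovers the theorem of \cite{NRZ}, because $\theta_2$ agrees on $\HH_4$ with their operation $\partial^2_\infty\mathsf{Sq}^6\mathrm{pr}^\infty_2$. In the first new case, the $2$-local map $\pi_4\MSL\to\pi_4\kq$ has cokernel $\theta_2\HH_4$, and its kernel is an extension of $\HH_1$ by $\HH_0/\theta_1\HH_2$. The number $\alpha=\alpha(i)$ is the number of ones in the binary expansion of $i$.

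\begin{corollaryintr}\label{C}
Over any field $F$, the integral map $\pi_m\MSL\to\pi_m\kq$ is surjective unless $m=4i>0$. In that case its cokernel is killed by $2^{\alpha(i)}$. The cokernel vanishes if $-1$ is a sum of $32$ squares in $F$, and it has exponent exactly $2^{\alpha(i)}$ if $F$ is formally real.
\end{corollaryintr}

We do not solve the extension problems in Theorem~\ref{B}. We also do not prove Theorem~\ref{A}(1) over bases of mixed characteristic $(0,2)$.

Theorem~\ref{A} is proved in Sections \ref{s2} and \ref{s3}. Its topological model is Pengelley's splitting of $\mathbf{MSU}$ \cite{Pen}. We borrow from that work the construction of $\BoP$ by killing classes and the role of the even fiber of $\BoP\to\mathbf{ko}$. The use of real $K$-theory characteristic numbers goes back to Anderson, Brown and Peterson \cite{ABP}. The pattern of truncated Brown--Peterson spectra in $\Phi$ appears topologically in Wilson's paper \cite{Wil}.

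Section \ref{s4} shows that, for a class of spectra including $\BP$ and $\Phi$, the real realization determines the integral slice spectral sequence over every field. Such comparisons were known for $\MGL$ over number fields \cite{Kyl}; see \cite{BBX} for completed results over fields with enough roots of unity. Our use of transfers along the cyclotomic tower follows Kahn's work on $K$-theory with finite coefficients \cite{Kah}. Our use of $2$-regular rings follows \cite{RO,BO}. Section \ref{s5} carries out the real computations, and Section \ref{s6} determines $\partial$. Odd primes and characteristic $2$ are much easier and are treated in Appendix \ref{app}.

\subsection*{Notation and terminology}
All spectra and groups are localized at $\ell$, and $\EM$ denotes $\EM\Z_{(\ell)}$. Effective covers and slices are written $\f_q$ and $\s_q$. Connectivity refers to the homotopy $t$-structure. The \emph{leading term} of a class in $\pi_*\f_qE$ is its image in $\pi_*\s_qE$. The \emph{boundary} of a class in $\pi_*\s_qE$ is its image in $\pi_{*-1}\f_{q+1}E$. The Lazard ring is $\LL$, graded by complex dimension, and $I_n=(\ell,v_1,\dots,v_{n-1})$. We write $\hyp$ for the hyperbolic plane. In characteristic not $2$ we use Morel's identifications $\KW=\KMW/\hyp=\mathbf I^*$ and $\KMW=\KM\times_{\kM}\KW$.

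Real realization is denoted by $\re$. It sends $\rho$ to $1$, $\eta$ to $\pm2$ and $\hyp$ to $0$. By \cite{Bac18}, if $E$ is defined over a subring of $\QQ$, then $\pi_{a,b}E[\rho^{-1}]$, evaluated on a field or a number ring, is the group of locally constant functions from the orderings to $\pi_{a-b}\re E$.

\section{Even spectra and Conner--Floyd complexes}\label{s2}

This section sets up the obstruction theory used for the splitting. Here and in Section \ref{s3}, the base $S$ is $\Spec\Z$ if $\ell$ is odd, and $\Spec\Z[\frac12]$ or $\Spec\FF_2$ if $\ell=2$. Then $H^{a,b}(S)=0$ for $a\ge2b$, except when $a=b=0$. Since $\EM=\s_0\sph$ \cite[Appendix B]{BHo}, the graded group $[\EM,\Sigma^*\EM]$ is $\Z_{(\ell)}$ in degree zero.

\subsection{Even and pure spectra}

\begin{definition}
A spectrum $E$ is \emph{even} if it is effective and, for all $q$, the cover $\f_qE$ is $q$-connective and $\s_qE\cong\T^q\EM\otimes A_q(E)$ with $A_q(E)$ finitely generated and free. A spectrum $X$ is \emph{pure} if $[X,\Sigma^{a,b}\EM]=0$ for $a>2b$. A spectrum is \emph{free} if it is a sum of spectra $\T^q\BP$ with $q\ge0$, finitely many for each $q$.
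\end{definition}

The Hopkins--Morel equivalence $\MGL/(a_1,a_2,\dots)\cong\EM$ holds over every scheme \cite{BH26}. By \cite{Spi} it implies that $\MGL$ is even with $A_*=\LL$. Hence free spectra are even, and so is $\kgl$ \cite{Bac22b}. The Thom isomorphism shows that $\MGL$, $\BP$ and $\MSL$ are pure.

Stable connectivity holds over $S$ up to a shift by one (see \cite[\S3]{KRO}). So an even spectrum is the limit of its slice tower, and $A_q(E)=\pi_{2q,q}E$. A map of even spectra is an equivalence if it is bijective on $A_*$, and it has even fiber if it is surjective on $A_*$. Even spectra are closed under retracts, extensions and base change to fields.

\begin{lemma}\label{lift}
If $X$ is pure and $E$ is even, then $[X,\Sigma E]=0$. Every $y\in A_q(E)$ is the image of the unit under maps $\T^q\BP\to\T^q\MGL\to\f_qE$.
\end{lemma}
\begin{proof}
The groups $[X,\Sigma\s_qE]$ vanish. Hence $[X,\Sigma E/\f_qE]=0$, and the tower $[X,E/\f_qE]$ has surjective transition maps. This gives the first claim. The obstruction to lifting $\T^q\MGL\to\T^q\EM\xrightarrow{y}\s_qE$ lies in $[\T^q\MGL,\Sigma\f_{q+1}E]=0$.
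\end{proof}

\begin{lemma}\label{free}
\begin{enumerate}
\item Any map of spectra $g\colon E\to E'$ between even $\BP$-modules induces maps $A_*(E)/I_n\to A_*(E')/I_n$ that commute with $v_n$.
\item A map of free spectra that is bijective on $A_*/I_\infty$ is an equivalence.
\item A pure even spectrum is free.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in A_q(E)$, the composite $\BP\wedge\T^q\BP\to\BP\wedge E\to\BP\wedge E'\to E'$ is left linear and sends $\eta_R(a)$ to $g(ax)$. Now (1) follows from $\eta_R(v_n)\equiv v_n\bmod I_n$.

For (2), note that $A_*/I_\infty=A_*/I_n$ in any bounded range once $n$ is large. Since $A_*/I_n$ is free over $\FF_\ell[v_n]$, descending induction on $n$ shows that the map is bijective on $A_*/\ell$, hence on $A_*$.

Let $X$ be pure and even. By Lemma \ref{lift} there is a map $P\to X$ from a free spectrum that is surjective on $A_*$, and it splits. Write $P=X\oplus X'$. By (1), this decomposes $A_*(P)/I_\infty$. Lift bases of the two summands to maps from free spectra to $X$ and $X'$. Their sum is an equivalence by (2).
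\end{proof}

\subsection{Conner--Floyd complexes}

\begin{definition}
A \emph{Wood spectrum} is an effective, bounded below spectrum $E$ such that $E/\eta$ is even and all $\pi_m\re E$ are finitely generated. Over $\FF_2$, conditions on $\re$ are void. The \emph{Conner--Floyd complex} of $E$ is $W_*(E)=A_*(E/\eta)$, with differential $\delta$ induced by $E/\eta\to\T E\to\T E/\eta$.
\end{definition}

For the rest of this section let $\ell=2$.

\begin{lemma}\label{vanish}
Let $Y$ be effective and bounded below. If $\eta$ acts invertibly on $Y$ and $\re Y=0$, then $Y=0$.
\end{lemma}
\begin{proof}
By \cite[Proposition B.3]{BHo} we may work over a prime field. We have $Y[\frac12]=Y[\rho^{-1}]=0$ by \cite{Bac18}. Suppose that $Y/2\ne0$, and let $M$ be its lowest nonzero homotopy module. It is killed by $4$ and by $\hyp$. View $M$ as a Milnor--Witt cycle module \cite{Fel}. For fixed $q$, the groups
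\[N_n(L)=\sum_{L'/L\text{ finite}}\tr_{L'/L}\bigl(\KMW_{n+q}(L')\cdot M_{-q}(L')\bigr)\]
form a cycle submodule. Indeed, this follows from the projection, base change and residue rules for transfers, once symbols are written with at most one entry that is not a unit for the given valuation.

The quotient $M/N$ vanishes in degree $-q$, so its shifts receive no nonzero maps from $q$-effective spectra. But $Y/2$ is $q$-effective for all $q$, since $\eta$ is invertible. Thus $M=N$ for all $q$. If $L$ has transcendence degree $d$, then $\mathbf I^s(L')=2\,\mathbf I^{s-1}(L')$ for $s>d+2$ and all finite $L'/L$. Taking $q$ large gives $M_n(L)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{recog}
If $E$ is a Wood spectrum and $W_*(E)$ is exact, then $E$ is even and $A_*(E)=\delta W_*(E)$.
\end{proposition}
\begin{proof}
Induction with the sequences $\s_qE\to\s_q(E/\eta)\to\T\s_{q-1}E$, as in \cite[\S3]{NRZ}, gives $\s_qE\cong\T^q\EM\otimes\delta W_{q+1}(E)$. It remains to prove that $\f_qE$ is $q$-connective.

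Factoring $\eta$ as $\Sigma^{1,1}\f_qE\to\f_{q+1}E\to\f_qE$ gives a cofiber sequence
\[\f_{q+1}(E/\eta)\to(\f_qE)/\eta\to\s_qE.\]
Hence $(\f_qE)/\eta$ is $q$-connective, and so is $\re\f_qE$ by finite generation. The spectrum $Y=E[\eta^{-1}]$ equals $(\f_qE)[\eta^{-1}]$ for all $q$, so $\re Y=0$. Its slices are colimits along maps of the form $\EM\to\Sigma\EM$. They vanish, and so $Y$ is effective. By Lemma \ref{vanish}, $Y=0$. Therefore
\[\f_qE=\colim_n\Sigma^{-1-n,-n}(\f_qE)/\eta^n\]
is $(q-1)$-connective for all $q$. The sequence $\f_{q+1}E\to\f_qE\to\s_qE$ improves this to $q$-connective.
\end{proof}

If $X$ is a pure Wood spectrum, then $X/\eta$ is free by Lemma \ref{free}, and each $W_*(X)/I_n$ is a complex of free $\FF_2[v_n]$-modules. Call $X$ \emph{minimal} if $\delta$ vanishes on $W_*(X)/I_\infty$.

\begin{lemma}\label{min}
Every pure Wood spectrum is the sum of a free spectrum and a minimal one. A map of minimal spectra inducing a quasi-isomorphism on $W_*/2$ is an equivalence.
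\end{lemma}
\begin{proof}
Choose $w_i\in W_*(X)$ such that the $\delta w_i$ form a basis of the image of $\delta$ in $W_*(X)/I_\infty$. They give a map
\[P=\bigoplus\T^{|w_i|-1}\BP\to\T^{-1}X/\eta\to X.\]
The composite $P\to X/\eta$ is injective on $A_*/I_\infty$, so it is split by Lemma \ref{free}(2). Thus $X=P\oplus X'$. Since $P/\eta=P\oplus\T P$, the complex $W_*(P)$ is exact and accounts for the whole image of $\delta$ modulo $I_\infty$. Hence $X'$ is minimal.

For the second claim, use the exact sequences $0\to W/I_n\xrightarrow{v_n}W/I_n\to W/I_{n+1}\to0$. They show that the map is a quasi-isomorphism on every $W/I_n$, hence bijective on $W/I_\infty$. So it is an equivalence modulo $\eta$, and its cofiber vanishes by Proposition \ref{recog}.
\end{proof}

\section{A decomposition of special linear algebraic cobordism}\label{s3}

In this section we prove Theorem \ref{A} and find a basis for the slices of $\Phi$. Put $W_*=W_*(\MSL)$. We use the following facts from \cite{Zol,CF} and \cite[\S\S5--6]{CLP}, with the signs of \cite{NRZ}.

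\begin{itemize}
\item[(W1)] $\MSL/\eta$ is the fiber of an operation $\Delta\colon\MGL\to\T^2\MGL$ that is surjective on $\LL$. Its kernel $W_*\subset\LL$ consists of the classes whose Chern numbers divisible by $c_1^2$ vanish.
\item[(W2)] $W_*$ has a commutative product $*$ with $a*b\equiv ab\bmod 2\LL$, and $a*b=ab$ if $\delta a=0$. The generator $x_1\in W_1$ satisfies $\delta x_1=-2$, and $\delta(a*b)=a*\delta b+\delta a*b+x_1*\delta a*\delta b$.
\item[(W3)] If $k$ is not a power of $2$, some class in $W_{2k}$ has odd Milnor number $s_{2k}$.
\item[(W4)] At $\ell=2$, the homology of $W_*$ is $\FF_2[x_1^{*2},\omega_2,\omega_3,\dots]$ with $|\omega_k|=4k$.
\end{itemize}

Since $\re\MSL=\mathbf{MSO}$, it follows that $\MSL$ is a pure Wood spectrum.

\begin{proof}[Proof of Theorem \ref{A}(2)]
For odd $\ell$ we have $\MSL=\MSL^+\oplus\MSL[\rho^{-1}]$, where $\eta$ is zero on the first summand. The second summand is $\mathbf{MSO}\wedge\sph[\rho^{-1}]$ by \cite{Bac18}. Since $\MSL/\eta=\MSL^+\oplus\T\MSL^+$, the spectrum $\MSL^+$ is pure and even, hence free. The Poincar\'e series of $W_*$ is $\prod_{i\ne2}(1-t^i)^{-1}$, which gives the $n_q$. Now pull back from $\Z$.
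\end{proof}

From here until the appendix, $\ell=2$.

\subsection{Pontryagin classes}
Let $\gamma$ be the universal special linear bundle. The symplectic bundle $\gamma\oplus\gamma^\vee$ has Borel classes in $\MSL^{4i,2i}(\mathrm{BSL})$ \cite{PW}. For $J\in\JJ$, multiply the Borel classes of index $2j$, for $j\in J$, and apply the Thom isomorphism. This gives a map
\[p_J\colon\MSL\to\T^{4|J|}\MSL.\]
In mod $2$ motivic cohomology, this characteristic class becomes $\prod_{j\in J}c_{2j}^2$.

\begin{lemma}\label{chern}
The Chern numbers $\prod_{j\in J}c_{2j}^2$, for $J\in\JJ$ with $|J|=n$, are linearly independent modulo $2$ on the cycles of $W_{4n}$.
\end{lemma}
\begin{proof}
Let $\hur\colon\LL\to H_*(\mathrm{BU};\FF_2)=\FF_2[b_1,b_2,\dots]$ record the normal Chern numbers. Let $V$ be the ring map dual to squaring, so that $Vb_{2i}=b_i$ and $Vb_{2i+1}=0$. By (W1) and (W2), $Q=V\hur(W_*)$ is a subring on which the ideal $(c_1)$ vanishes. By (W3) it contains an indecomposable element in each degree that is not a power of $2$.

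The ring $Q$ also contains all squares. Indeed, $V\hur$ is surjective because $s_{2k}(\mathbb{CP}^{2k})$ is odd. For $a\in\LL$, every Chern number of $a^2$ divisible by $c_1$ is even, so $\hur(\Delta a^2)=0$. By Lemma \ref{lift}, the operation $\Delta$ has a section $\Psi$. Then $a^2-\Psi\Delta a^2$ lies in $W_*$ and has the same Hurewicz image as $a^2$.

Thus $Q$ contains a polynomial ring with one generator in each degree $\ge2$. By counting dimensions, the monomials $\prod_{j\in J}c_j$ with $J\in\JJ$ are independent on $Q$. For $a\in W_{2n}$, the class $z=a*(a+x_1*\delta a)$ is a cycle by (W2), and $\hur z=(\hur a)^2$. The value of $\prod c_{2j}^2$ on this square is the value of $\prod c_j$ on $V\hur a$.
\end{proof}

\begin{proposition}\label{abp}
Let $C$ be a Wood spectrum such that $C/\eta$ is a $\BP$-module. Let $o\colon\MSL\to C$ be a map such that $H(W_*(C)/2)$ is the free $\FF_2[v_1]$-module on $o(1)$. Then
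\[(o\circ p_J)_J\colon\MSL\to\bigoplus_{J\in\JJ}\T^{4|J|}C\]
induces a quasi-isomorphism on $W_*/2$.
\end{proposition}
\begin{proof}
The sum is also a product, by connectivity. The map on homology is $\FF_2[v_1]$-linear by Lemma \ref{free}, and its target is free on classes $e_J$ of degree $4|J|$. The Hurewicz image of a cycle $z\in W_{4n}$ comes from the homology of $\MSL$. Hence, modulo $v_1$, the class $z$ maps to $\sum_{|J|=n}\langle\prod_{j\in J}c_{2j}^2,z\rangle e_J$. By Lemma \ref{chern} and Nakayama's lemma, the map on homology is surjective. By (W4), its source and target both have dimension $p(\lfloor q/4\rfloor)$ in degree $q$, where $p$ is the partition function.
\end{proof}

\subsection{The motivic Pengelley spectrum}
We have $\kq/\eta\cong\kgl$ \cite{ARO}, \cite[Theorem 4.3]{KRO}. The groups $\pi_m\re\kq$ are finitely generated, as the tower recalled in \S\ref{tower} shows. So $\kq$ is a Wood spectrum with $W_*(\kq)=\Z_{(2)}[v_1]$. Modulo $2$ the differential is $v_1$-linear, hence zero. The Bott element $\beta\in\pi_{8,4}\kq$ maps to a generator of $W_4(\kq)$. For the orientation $\MSL\to\kq$, see \cite{HJNY}, and \cite{HL} in characteristic $2$.

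\begin{proof}[Proof of Theorem \ref{A}(1)]
Apply Proposition \ref{abp} to $C=\kq$. The resulting map is a quasi-isomorphism on $W_*$. It is also surjective on $W_*$, since the target has zero differential modulo $2$. Its fiber is therefore even, by Proposition \ref{recog}. So the classes $\beta^ne_J$ lift to $\MSL$. It follows that each $\omega_k$ is represented by a class $\tilde\omega_k\in\pi_{8k,4k}\MSL$.

Put $X_1=\MSL$, and define $\MSL$-modules $X_k$ by the cofiber sequences
\[\T^{4k}X_{k-1}\xrightarrow{(\tilde\omega_k,\mathrm{can})}X_{k-1}\oplus\T^{4k}X_{k-1}/\eta\to X_k.\]
Then $X_k$ is an extension of $\T^{4k+1}X_{k-1}$ by $X_{k-1}$. Hence all $X_k$, and their colimit $X_\infty$, are pure Wood spectra. The complex $W_*(X_{k-1}/\eta)$ is exact, so (W4) gives inductively $H(W_*(X_k))=H(W_*)/(\omega_2,\dots,\omega_k)$.

Let $\BoP$ be the minimal summand of $X_\infty$ given by Lemma \ref{min}, and let $o\colon\MSL\to\BoP$ be the induced map. Then $H(W_*(\BoP))=\FF_2[x_1^{*2}]$, so $H(W_*(\BoP)/2)$ has dimension one in each nonnegative degree. We have $x_1^{*2n}=v_1^{2n}\cdot1$ in $W_*/2\subset\LL/2$. Therefore $H(W_*(\BoP)/2)$ is free over $\FF_2[v_1]$ on $o(1)$.

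Now apply Proposition \ref{abp} to $C=\BoP$. By Lemma \ref{min}, the minimal summand of $\MSL$ maps isomorphically to $\bigoplus_J\T^{4|J|}\BoP$. This gives the splitting.

The composite $\BoP\to\MSL\to\kq$ is bijective on $W_0$. Hence it is a surjective quasi-isomorphism on $W_*$, and its fiber $\Phi$ is even. By Lemma \ref{lift}, the restriction of $\MSL\to\kq$ to the other summands lifts to $\BoP$. We can therefore make it zero by changing the splitting. The description of $\BoP/\eta$ is part of the next lemma, and the $n_q$ are then read off from the Poincar\'e series of $W_*$.
\end{proof}

\begin{lemma}\label{basis}
Let $W=W_*(\BoP)$. There is an equivalence $\bigoplus_{d\ge0}\T^{4d}\BP\to\BoP/\eta$, with generators $z_d\in W$, whose components with $d\ge1$ factor through $\Phi/\eta$. The resulting maps $\T^{4d-1}\BP\to\Phi$ send a monomial $v$ to
\[vy_d:=\delta(vz_d)\in A_*(\Phi)\subset W.\]
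Call $vy_d$ \emph{admissible} if $d\ge1$ and $v$ involves only $v_1,\dots,v_{k(d)}$. The $z_d$ can be chosen so that:
\begin{enumerate}
\item $y_d\in I_{k(d)+1}W$;
\item for $l\ge1$, the admissible $vy_d$ with $e(v)\ge l$ and $k(d)\ge l$ are linearly independent in $W/I_l$;
\item the admissible elements form a basis of $A_*(\Phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that for $l\ge2$ the homology $H(W/I_l)$ is $\FF_2$ in the degrees $0\le4d<2^l$ and zero otherwise. This holds for $l=2$. If it holds for $l$, then $v_l$ acts as zero on $H(W/I_l)$, because its degree is odd. This gives exact sequences
\begin{equation}\label{ses}
0\to H_q(W/I_l)\to H_q(W/I_{l+1})\to H_{q-2^l}(W/I_l)\to0,
\end{equation}
and the claim follows.

Put $z_0=1$. For $d\ge1$, let $z_d$ lift the nonzero class in $H_{4d}(W/I_{k(d)+1})$, so that (1) holds. After subtracting a multiple of $v_1^{4d}z_0$, we may assume that $z_d\in W_*(\Phi)$. By minimality the $z_d$ form a basis of $W/I_\infty$. Lemmas \ref{lift} and \ref{free} give the equivalence.

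We prove (2) in a bounded range of degrees by descending induction on $l$. It is vacuous for large $l$. By \eqref{ses}, for $k(d)=l$ we have $y_d=v_lz'_d$ in $W/I_l$, where the $z_d'$ are cycles that are independent in $H(W/I_{l+1})$. The elements listed in (2) for $l+1$ are independent boundaries in $W/I_{l+1}$. Together with the $z'_d$ they are therefore independent modulo $v_l$, hence independent over $\FF_2[v_l]$ in $W/I_l$. As $\delta$ is $v_l$-linear on $W/I_l$, this proves (2).

By (2) with $l=1$, it suffices for (3) to compare ranks. Put $P_k=\prod_{j\le k}(1-t^{2^j-1})^{-1}$. By Proposition \ref{recog}, $A_*(\Phi)$ has Poincar\'e series $(P_\infty/(1-t^4)-P_1)/(1+t)$. The admissible elements have series $\sum_{k\ge2}P_k(t^{2^k-1}-t^{2^{k+1}-1})/(1-t^4)$. These agree, because the identity
\[(1+t)(t^{2^k-1}-t^{2^{k+1}-1})P_k=(1-t^{2^{k+1}})P_k-(1-t^{2^k})P_{k-1}\]
makes the sum telescope.
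\end{proof}

\section{Slice differentials for even spectra}\label{s4}

The aim of this section is to deduce the slice spectral sequence of an even spectrum over any field from its real realization. In Sections \ref{s4}--\ref{s6}, spectra are defined over $R=\Z[\frac12]$ and $F$ is a field of characteristic not $2$. Recall that $\pi_*\re(\EM/2)=\FF_2[\tau]$ and $\pi_*\re\EM=\FF_2[\tau^2]$. The class $\eps_c$ reduces to $\rho\tau^c$, so it realizes to $\tau^c$.

\subsection{The real cyclotomic tower}
Let $R_n$ be the integral closure of $R$ in the real subfield of $\QQ(\mu_{2^{n+2}})$, and put $F_n=F\otimes_RR_n$. The Galois group $\Gamma$ of $R_n/R$ is cyclic of order $2^n$. It is generated by the element $\gamma$ that raises roots of unity to the fifth power. We use the spectrum $\KW$ over $R$ from \cite{Bac22a}, which satisfies $\KW/\eta\cong(\EM/2)/\tau$.

\begin{definition}
A spectrum has \emph{depth $t$} if it maps, with arbitrarily highly connective fiber, to finite extensions of spectra $\Sigma^{a,b}L$ with $a\ge t$ and $L\in\{\EM,\EM/2,\KW\}$.
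\end{definition}

For example, $\f_qE$ has depth $2q$ if $E$ is even. Each argument below involves finitely many stems. We therefore replace such spectra by these finite truncations without further comment.

\begin{lemma}\label{real}
If $E$ has depth $t$, then $\pi_{a,b}E(R_n)\to\prod_{R_n\to\RR}\pi_{a-b}\re E$ is bijective for $a\le t-2$ and all $n\geq0$.
\end{lemma}
\begin{proof}
We show that the fiber of $E\to E[\rho^{-1}]$ has no homotopy over $R_n$ in degrees $a\le t-2$. This property passes to extensions and cofibers.

The fraction field of $R_n$ has one dyadic prime, and it has odd narrow class number by Weber's theorem. Hence $H^s_{\text{\'et}}(R_n,\Z/2)\to\prod H^s_{\text{\'et}}(\RR,\Z/2)$ is surjective for $s=1$ and bijective for $s\ge2$; compare \cite{RO}. The group $H^{s,w}(R_n,\Z/2)$ agrees with the \'etale one for $s\le w$ and vanishes for $s>w$. This settles $\EM/2$.

For $\EM$, the groups in question are finitely generated, and they are $2$-divisible by the previous case. For $\KW$, the claim holds in large degrees $s$, since $\mathbf I^s$ of a number field is detected by signatures and $\mathbf I^2$ of a finite field vanishes. Descending induction using $\KW/\eta\cong(\EM/2)/\tau$ gives the remaining degrees.
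\end{proof}

In the range of the lemma, $\hyp$ acts as zero and $\rho$ acts bijectively.

Fix an even $c>0$. Let $N=N(n)$ be the $2$-part of $5^{2^nc}-1$, and put $u=1+\frac{5^c-1}2\hyp$. The sheaf $\mu_N^{\otimes c}$ is constant over $R_n$. Choose generators $\tau_N^c\in H^{0,c}(R_n,\Z/N)$ compatibly in $n$. Then $\gamma\tau_N^c=5^c\tau_N^c$. Define $D_n$ by the cofiber sequence
\[\Spec(R_n)_+\xrightarrow{\gamma-u}\Spec(R_n)_+\to D_n,\]
and call the middle term its bottom cell. The class $\tau_N^c$ extends uniquely to a map $\psi\colon D_n\to\Sigma^{0,c}\EM/N$. These maps are compatible with the projections $D_{n+1}\to D_n$.

\begin{lemma}\label{test}
\begin{enumerate}
\item We have $\pi_0D_n(F)=\KMW(F_n)/(\gamma-u)$. The map $\psi$ sends the class of $a$ to $\tr(a\tau_N^c)$ and induces an isomorphism $\pi_0D_n(F)/\eta\cong\pi_c(\EM/N)(F)$.
\item The map $\psi\colon\pi_1D_n(F)\to\pi_{c+1}(\EM/N)(F)$ is surjective.
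\item Let $Y$ be even and $1$-effective. A map $D_n\to\Sigma^{1,c}Y$ that vanishes on the bottom cell vanishes on $D_{n'}$ for $n'\gg n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence of \'etale sheaves
\[0\to\Z_{(2)}[\Gamma]\xrightarrow{\gamma-5^c}\Z_{(2)}[\Gamma]\to\mu_N^{\otimes c}\to0\]
is exact. Hence $\EM\wedge D_n\to\Sigma^{0,c}\EM/N$ induces an isomorphism on \'etale motivic cohomology. Over a field, $H^{s,w}$ agrees with its \'etale version for $s\le w+1$, by the Beilinson--Lichtenbaum theorem. By the five lemma, our map is bijective on $\pi_0$ and $\pi_1$ over $F$. This proves (1).

The map $\pi_1\sph\to\pi_1\EM$ is surjective. Indeed, $\sph$ maps with $1$-connective fiber to Milnor--Witt motivic cohomology, whose positive stems are those of $\EM$ \cite{Bac17}. So for (2) it suffices to lift the image $x\in\KM(F_n)$ of any class in $\pi_1(\EM\wedge D_n)$ to an element of $\KMW(F_n)$ killed by $\gamma-u$. As $u=1$ in the Witt ring, we need a $\Gamma$-invariant lift of $x\bmod2$ to $\mathbf I^*(F_n)$. Now
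\[\pi_1(\EM/2\wedge D_n)\cong\pi_{c+1}(\EM/2\oplus\Sigma\EM/2)\]
is generated over $\kM(F)$ by two classes. Their images in $\kM(F_n)$ are invariant elements of degrees $0$ and $1$. Such elements have invariant lifts: a form that is $0$ or $1$ on each factor, and a form $\langle\omega\rangle-1$. Hence so does $x\bmod 2$.

A map as in (3) comes from an element of $\pi_{0,-c}Y(R_n)=\prod\pi_c\re Y$, taken modulo the image of $\gamma-u=\gamma-1$. So it depends only on the sum of the components. Passing to $R_{n'}$ multiplies this sum by $2^{n'-n}$, and $\pi_c\re Y$ is a finite $2$-group.
\end{proof}

\subsection{Boundary maps}

\begin{proposition}\label{evenc}
Let $E$ have depth $1$, let $b\colon\EM\to\Sigma E$ be a map, and let $c>0$ be even. Let $\xi\in\pi_{-1,-c}E(R)$ be the class that realizes to $\re(b)(\tau^c)$. Then for every $x\in\HH_c$ we have $b(x)=\tilde a\xi$ for some lift $\tilde a\in\KMW(F)$ of $\bar x$. Any lift can be used if $\eta\xi=0$, which is automatic when $E$ has depth $2$.
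\end{proposition}
\begin{proof}
First, $b$ has finite order, because $[\EM,\Sigma^{a,w}L]$ is torsion for $a\ge2$. For $L=\EM/2$ and $L=\KW$, note that $\hyp$ is $2$ on the source and $0$ on the target. For $L=\EM$, the Hopkins--Morel equivalence approximates $\EM$ by compact spectra up to highly effective ones. So the group is rationally $H^{a,w}(R,\QQ)=0$.

Thus $b$ extends to $b_N\colon\EM/N\to\Sigma E$ for large $n$. At every real place, $\tau_N^c$ realizes to the image of $\tau^c$ in $\pi_c\re(\EM/N)=\Z/2$. By Lemma \ref{real}, $b_N(\tau_N^c)$ is the restriction of $\xi$ to $R_n$. Using Lemma \ref{test}, write $x\bmod N=\tr(a\tau_N^c)$. Then $\tr(a)$ lifts $\bar x$, and $b(x)=\tr(a\xi)=\tr(a)\xi$.

Two lifts of $\bar x$ differ by an element of $(\eta,\hyp)$, and $\hyp\xi=0$. If $E$ has depth $2$, then $\eta\xi=0$ by Lemma \ref{real}, since $2\tau^c=0$.
\end{proof}

\begin{proposition}\label{oddc}
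In the slice spectral sequence of an even spectrum $E$, the groups $\HH_{c+1}\otimes A_q(E)$ with $c$ even consist of permanent cycles.
\end{proposition}
\begin{proof}
By Lemma \ref{lift} it suffices to treat the $\MGL$-linear map $b\colon\EM\to\Sigma Y$, where $Y=\f_1\MGL$. The case $c=0$ follows from connectivity, so let $c>0$ and $x\in\HH_{c+1}$.

The class $\xi$ of Proposition \ref{evenc} extends to a linear map $\xi'\colon\MGL/2\to\Sigma^{1,c}Y$. Since $2\hyp$ divides $u-1$, the projection $\Spec(R_n)_+\to\sph$ extends to a map $D_n\to\sph/2\hyp$. The composite
\[D_n\to\sph/2\hyp\to\MGL/4\to\MGL/2\xrightarrow{\xi'}\Sigma^{1,c}Y\]
agrees with $b_N\psi$ on the bottom cell. By Lemma \ref{test}(3), the two maps are equal after increasing $n$. Lift $x\bmod N$ to $\pi_1D_n(F)$, and let $z_4$ and $z$ be its images in $\pi_1(\MGL/4)$ and $\pi_1(\MGL/2)$. Then $b(x)=\xi'(z)$, and $z$ maps to $\bar x\tau\in\pi_1(\EM/2)$.

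Put $R'=R[\sqrt{-1}]$ and $F'=F\otimes R'$. The motivic cohomology of $R'$, with coefficients $\Z_{(2)}$ or $\Z/2^k$, vanishes in degrees $\ge2$. So $\sqrt{-1}\in H^{0,1}(R',\Z/4)$ lifts to a class $\tilde\tau$ in $\pi_1(\MGL/4)$. Its image in $\MGL/2$ is the unique lift of $\tau$, and is therefore Galois invariant and killed by $2$. Likewise $\tau^2$ lifts to $\MGL/2$, so $\kM(F')v_1$ injects into $\pi_1(\MGL/2)(F')$.

Since $x$ is integral, $\rho\bar x\tau^c=\mathsf{Sq}^1(\bar x\tau^{c+1})=0$. Thus $\bar x$ is the norm of some $a\in\kM(F')$, and
\[z=\tr(a\tilde\tau)+a'v_1\qquad\text{with }a'\in\kM(F).\]
Over $F'$ this reads $z=\bar x\tilde\tau+a'v_1$. We claim that $a'$ vanishes over $F'$.

To see this, write $z_4=a_0\tilde\tau+a_1v_1$ over $F'$. The first Chern class gives a map $\MGL\to\T\EM$ that kills the unit and sends $v_1$ to $\pm2$. After smashing with $\sph/2\hyp$, it kills $z_4$, which comes from $\sph/2\hyp$. It also kills $\tilde\tau$, since $H^{2,2}(R',\Z/4)=0$. Hence $2a_1=0$ in $\KM(F')/4$. As $\sqrt{-1}\in F'$, the map $2\colon\kM(F')\to\KM(F')/4$ is injective. So $a_1$ is even and $z=\bar x\tilde\tau$ over $F'$, which proves the claim.

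Consequently $a'\in\rho\,\kM(F)$. Now $\xi'(\tilde\tau)\in\pi_{-1,*}Y(R')=0$. Also $\xi'(\rho v_1)=\rho v_1\xi\in\pi_{0,*}Y(R)$ vanishes by Lemma \ref{real}, because it realizes to $\re(b)(v_1\tau^c)=0$. Thus $\xi'(z)=0$.
\end{proof}

The next statement shows that a class in the kernel of its first possible differential supports no later one.

\begin{proposition}\label{nohidden}
Let $E$ be even, let $c\ge0$ be even, and let $s\ge0$. Suppose that $\xi\in\pi_*\f_qE(R)$ is homogeneous with leading term $\rho^s\eps_c\cdot y$, where $y$ belongs to a basis of $A_q(E)$. If $a\in\kM(F)$ satisfies $a\rho^s\eps_c=0$, then $\tilde a\xi=0$ for some lift $\tilde a\in\KMW(F)$ of $a$.
\end{proposition}
\begin{proof}
Reduction modulo $2$ gives $a\rho^{s+1}=0$. The annihilator of $\rho^{s+1}$ in $\kM(F)$ is generated in degrees $\le1$ \cite[Theorem 3.3]{OVV}. A Pfister form with trivial symbol is hyperbolic. So we can choose $\tilde a$ with
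\begin{equation}\label{hyp}
\tilde a\rho^{s+1}\in\hyp\,\KMW(F).
\end{equation}
After shifting and pulling back along $y$, we may assume that $q=0$ and $\s_0E=\EM$. Put $Y=\f_1E$, with boundary map $b\colon\EM\to\Sigma Y$. If $c=0$, then $\xi=\rho^{s+1}y$ over $F$, and $\tilde a\rho^{s+1}$ vanishes in both $\KM$ and $\KW$. So let $c>0$.

Let $C$ be the fiber of $b_N$, so that $E=C\times_{\EM/N}\EM$. The existence of $\xi$ shows that $\re(b)(\tau^c)=0$. By Lemma \ref{test}(3), for large $n$ the map $\psi$ lifts to $\tilde\psi\colon D_n\to\Sigma^{0,c}C$. By Lemma \ref{test}(2), $\pi_{c+1}C\to\pi_{c+1}(\EM/N)$ is then surjective over $F$. Hence $\pi_cE$ injects into $\pi_cC\times\HH_c$, and it suffices to prove that $\tilde a\xi=0$ in $C$.

Since $\operatorname{Pic}(R_n)$ has odd order, the resolution in the proof of Lemma \ref{test} gives a unit $\omega\in R_n^\times$ with $\psi[\omega]=\eps_c\bmod N$. The difference $\xi-\rho^s\tilde\psi[\omega]$ comes from $\pi_{-1-s,*}Y(R)=\rho^{s+1}\pi_{0,*}Y(R)$. It is killed by $\tilde a$, by \eqref{hyp} and Lemma \ref{real}. It remains to show that $\tilde\psi(\tilde a\rho^s[\omega])=0$.

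By hypothesis and Lemma \ref{test}(1), we have $\tilde a\rho^s[\omega]=\eta w$ in $\pi_0D_n(F)$ for some $w\in\KMW(F_n)$. Apply the transfer $\pi_0D_n(F)\to\KW(F)$, which is defined because $u=1$ in $\KW$. The form $\tr[\omega]$ lies in $\mathbf I(R)=\Z\langle1,1\rangle\oplus\Z/2\,\langle1,-2\rangle$ and has discriminant $-1$. So it is a multiple of $\rho$, and \eqref{hyp} gives $\eta\tr(w)=0$ in $\KW(F)$. Since $\eta$ is injective on $\KW$, we obtain $\tr(w)\in\hyp\,\KMW(F)$.

Let $\sigma\in\pi_{0,-c}C(R_n)$ be the restriction of $\tilde\psi$ to the bottom cell. The class $\eta\sigma$ lies in $\pi_{1,1-c}C(R_n)=\pi_{1,1-c}Y(R_n)$. It is $\Gamma$-invariant, because $\eta u=\eta$. Over $R$ and over $R_n$ there are exact sequences
\[0\to\pi_{1,1-c}\f_2Y\to\pi_{1,1-c}Y\to H^{1,c}\otimes A_1(Y)\to\pi_{0,1-c}\f_2Y.\]
For the two terms involving $\f_2Y$, the value on $R$ is the group of invariants of the value on $R_n$, by Lemma \ref{real}. The same is true for $H^{1,c}=H^0_{\text{\'et}}(-,\QQ_2/\Z_2(c))$, where we use that $c$ is even and the rings are totally real. Hence $\eta\sigma$ descends to a unique class $\lambda$ over $R$, and $\hyp\lambda=0$. Finally,
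\[\tilde\psi(\eta w)=\tr(w\lambda)=\tr(w)\lambda=0.\qedhere\]
\end{proof}

\subsection{Comparison with the real realization}
The realized slice tower of an even spectrum $E$ gives a spectral sequence with $E^1=\FF_2[\tau^2]\otimes A_*(E)$. We call it the \emph{real spectral sequence} of $E$.

\begin{definition}
A \emph{matching} for $E$ consists of a homogeneous basis $\{y\}$ of $A_*(E)$ and a set of disjoint pairs $(\tau^cy,\tau^{c'}y')$, called sources and targets, with the following properties. The boundary of each source lifts to a class whose leading term is its target. The boundary of each unpaired class $\tau^cy$ is zero. The \emph{length} of a pair is $|y'|-|y|$.
\end{definition}

\begin{theorem}\label{match}
Let $E$ be an even spectrum with a matching. In the slice spectral sequence of $E$ over $F$, each pair $(\tau^cy,\tau^{c'}y')$ of length $r$ gives a differential
\[\dd_r\colon\HH_c\cdot y\to\HH_{c'}\cdot y',\qquad x\cdot y\mapsto\bar x\rho^{2r}\eps_{c'}\cdot y'.\]
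The $E^\infty$-page is the sum of the kernels and cokernels of these maps and of all the remaining summands $\HH_c\cdot y$.
\end{theorem}
\begin{proof}
A summand $\HH_c\cdot y$ that does not belong to a source consists of permanent cycles. This follows from connectivity for $c=0$, and from Propositions \ref{evenc} and \ref{oddc} otherwise.

Let $\tau^cy$ be a source with $|y|=q$. By Proposition \ref{evenc}, the boundary of $x\cdot y$ is $\tilde a\xi$ for any lift $\tilde a$ of $\bar x$. By Lemma \ref{real}, $\xi$ lifts over $R$ to $\f_{q+r}E$, with leading term $\rho^{2r}\eps_{c'}\cdot y'$. This gives the formula for $\dd_r$. If $\bar x\rho^{2r}\eps_{c'}=0$, then $x\cdot y$ is a permanent cycle by Proposition \ref{nohidden}. Distinct pairs involve distinct summands, so the description of $E^\infty$ follows.
\end{proof}

\section{Real spectral sequences of some cobordism spectra}\label{s5}

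We now find matchings for $\BP$, $\kgl$ and $\Phi$. The first case is well known \cite{HK,Kyl}.

\begin{lemma}\label{bp}
The pairs $(\tau^cv,\tau^{c-2^j}v_jv)$, where $c>0$ is even and $j=\nu(c)\le e(v)$, form a matching for $\BP$. Those with $j=1$ and $v$ a power of $v_1$ form a matching for $\kgl$.
\end{lemma}
\begin{proof}
The real spectral sequence of $\MGL$ is multiplicative, and $\LL/2$ consists of permanent cycles. Suppose that some page is $\FF_2[\tau^{2^j}]\otimes\LL/I_j$. The class $v_j$ vanishes in $\re\MGL=\mathbf{MO}$, since its Chern numbers are even. Only $\tau^{2^j}$ can hit it. So $\dd_{2^j-1}\tau^{2^j}=v_j$, and the induction continues. Now map to $\BP$ and to $\kgl$. For $\kgl$, the $E^2$-page is concentrated in filtration zero.
\end{proof}

Put $P=\BoP/\eta$ and $W=A_*(P)$. Since $P$ is free, the differentials $\dd_r$ with $r<2^l-1$ in its real spectral sequence hit only classes in $\FF_2[\tau^2]\cdot I_lW$.

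\begin{lemma}\label{phi}
The pairs $(\tau^cvy_d,\tau^{c-2^j}v_jvy_d)$, where $vy_d$ is admissible and $1\le j=\nu(c)\le\min(e(v),k(d))$, form a matching for $\Phi$. The unpaired classes are the $\tau^cy_d$ with $\nu(c)>k(d)$. They lie in the stems $4i-1$, and those in a given stem are $\tau^{4(i-d_j)}y_{d_j}$ for $0\le j<\alpha(i)$.
\end{lemma}
\begin{proof}
The maps $\T^{4d-1}\BP\to\Phi$ of Lemma \ref{basis} show that the boundary of each source has the required form. In particular, targets are permanent cycles. The list of unpaired classes is immediate from the definitions. We have to show that their boundaries vanish.

First, every permanent cycle is a sum of targets and unpaired classes. Indeed, fix $c$ and the filtration. All sources there have length $2^{\nu(c)}-1$. By Lemma \ref{basis}(2), a nonzero sum of their targets is still nonzero on the corresponding page for $P$, hence for $\Phi$. Moreover, no source $\tau^cvy_{d'}$ has the same filtration as an unpaired class $\tau^cy_d$. Otherwise $\nu(c)\le k(d')\le k(d)<\nu(c)$.

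Let $\tau^cy_d$ be unpaired, with $c>0$, and put $q=4d-1$. By comparison with $\BP$, its boundary lifts to filtration $q+2^{\nu(c)}-1$. The leading term of a lift to this or a higher filtration is a permanent cycle in an even stem, so it is a sum of targets. Their sources have filtration $>q$, because sources of filtration $\le q$ have length at most $2^{k(d)}-1$. So we can subtract the boundaries of these sources without changing the class in $\pi_*\re\f_{q+1}\Phi$. This raises the filtration. By connectivity, the boundary of $\tau^cy_d$ is zero.
\end{proof}

Theorem \ref{match} and Lemmas \ref{bp} and \ref{phi} prove Theorem \ref{B}(1) in characteristic not $2$. They also show that $\gr\pi_*\kgl\cong G\langle1\rangle$. One more property of $\Phi$ will be needed.

\begin{lemma}\label{cross}
Suppose that $\xi\in\pi_m\re\f_p\Phi$ is nonzero and maps to zero in $\pi_m\re\f_pP$. Then $\xi$ lifts to a class whose leading term is an unpaired class.
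\end{lemma}
\begin{proof}
Lift $\xi$ to $\f_q\Phi$ with $q$ maximal. The leading term $\tau^cw$ is a sum of targets and at most one unpaired class. By changing the lift, we can remove the targets whose sources have filtration $\ge p$. By maximality, $w$ remains nonzero.

Let $l\geq1$ be minimal with $2^l-1>q-p$. The remaining targets $\tau^cvy_d$ satisfy $l\le e(v)\le k(d)$. Since $\xi$ dies in $\f_pP$, the image of $\tau^cw$ is hit there by differentials of length $\le q-p$. Hence $w\in I_lW$. An element $y_d$ either occurs in Lemma \ref{basis}(2) or lies in $I_lW$, by Lemma \ref{basis}(1). The independence in Lemma \ref{basis}(2) now shows that no target occurs in $\tau^cw$.
\end{proof}

\section{Computation of the Milnor--Witt stems}\label{s6}

It remains to determine the connecting map $\partial\colon\pi_m\kq\to\pi_{m-1}\Phi$. We begin with the stems in which it vanishes.

\begin{proposition}\label{zero}
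The map $\partial$ is zero unless $m$ is a positive multiple of $4$.
\end{proposition}
\begin{proof}
For $m\le0$ the target vanishes. Let $4\nmid m$. By the description of the $E^\infty$-pages, the maps
\[\pi_{m-1}\bigoplus_{d\geq1}\T^{4d-1}\BP\to\pi_{m-1}\Phi\qquad\text{and}\qquad\pi_m\BP\to\pi_m\kgl\]
are surjective. The first surjection shows that $\eta$ acts as zero on $\pi_{m-1}\Phi$, so this group injects into $\pi_{m-1}(\Phi/\eta)$. The map $\BP\to\kgl$ lifts to $\BoP/\eta$ by Lemma \ref{lift}. So the second surjection shows that $\pi_m\kgl\to\pi_{m-1}(\Phi/\eta)$ is zero. The claim follows by naturality of the connecting map.
\end{proof}

\subsection{A tower for hermitian $K$-theory}\label{tower}
We use the very effective slices of $\kq$ from \cite[Theorem 16]{Bac17}; over $R$, see \cite{Bac22b} and \cite[Theorem 4.1]{KRO}. Let $K^0=\kq$ and $K^1=\f_1\kq$. Let $K^2$ and $K^3$ be the first and second very effective covers of $\kq$. Using $\beta$, continue by $K^{j+4}=\T^4K^j$. The layers $L^j=K^j/K^{j+1}$ are given by
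\[L^0=\EM,\qquad\Sigma\EM/2\to L^1\to\Sigma^{1,1}\KW,\qquad L^2=\T\EM/2,\qquad L^3=\T^2\EM,\]
where the second entry is a cofiber sequence. Thus $K^j$ has depth $t_j$.

Let $j<4i$. Then $\pi_{4i}L^j(F)=\HH_{4i-t_j/2}$ if $j\equiv0,3\pmod4$. If $j\equiv1,2\pmod4$, it is a free $\kM(F)$-module on a power of $\tau$ in $\pi_{t_j,*}$, and we write $\bar x$ for the coefficient of an element $x$.

\begin{lemma}\label{realkq}
For $0\le j\le4i$, the map $\pi_{4i}\re K^j\to\pi_{4i}\re\kq\cong\Z_{(2)}$ is injective with image $2^j\Z_{(2)}$. For $j<4i$, a generator maps to the nonzero element of $\pi_{4i}\re L^j=\FF_2$.
\end{lemma}
\begin{proof}
By Lemma \ref{bp}, the spectrum $(\re\kq)/2=\re\kgl$ has homotopy $\FF_2[\tau^4]$. So $\pi_*\re\kq$ is $\Z_{(2)}$ in each degree $4i\geq0$ and zero otherwise. The positive homotopy groups of $\re(\kq/\beta)$ are finite. Hence they too are concentrated in degrees divisible by $4$.

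Consider the spectral sequence for $\re(\kq/\beta)$ with layers $L^0,\dots,L^3$. It has four copies of $\FF_2$ in each positive even degree. It has two in each odd degree, coming from $L^1$ and $L^2$. In degree $4i+1$, the class from $L^1$ is hit by $\tau^{4i+2}$, since the first slice differential of $\kq$ is $\mathsf{Sq}^2\mathrm{pr}$ \cite{ARO}. The class from $L^2$ is $\tau^{4i}$. It is a cycle, since operations of bidegree $(3,1)$ vanish on it.

Both classes are therefore hit from degree $4i+2$. The other two dimensions in that degree must be hit by the two classes in degree $4i+3$. So no differential enters or leaves a degree divisible by $4$. Filtering $\kq$ by powers of $\beta$ finishes the proof.
\end{proof}

\subsection{The stems divisible by four}

\begin{proof}[Proof of Theorem \ref{B}(3) in characteristic not $2$]
Fix $i>0$. Congruences on $j$ are modulo $4$, and $0\le j<4i$.

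\emph{Step 1: generators over $R$.} Let $j\equiv1$. The obstruction to lifting the generator of $\pi_{4i}L^j$ to $K^j$ lies in $\pi_{t_j-1,*}K^{j+1}(R)$. It vanishes by Lemmas \ref{real} and \ref{realkq}. Choose a lift $x_j\in\pi_{t_j,t_j-4i}K^j(R)$. For degree reasons, $\eta x_j$ lifts to a class $x_{j+1}$ in $K^{j+1}$. By Lemma \ref{realkq}, $x_{j+1}$ maps to the generator of $\pi_{4i}L^{j+1}$.

Choose generators $\iota_j\in\pi_{4i}\re K^j$, with $\iota_j=\re x_j$ for $j\equiv1,2$. For $j=4l,\dots,4l+3$ put $p_j=4l,4l+1,4l+2,4l+2$, respectively. Then $\iota_j$ determines a class in $\pi_{4i}\re\f_{p_j}\kq$. For $j\not\equiv2$ this is because $K^j$ is $p_j$-effective. For $j\equiv2$ we use $\eta x_{j-1}$.

\emph{Step 2: their images under $\partial$.} Since $(\re\BoP)/2=\re P$ has homotopy only in degrees divisible by $4$, we have $\pi_{4i-1}\re\BoP=0$. So $\pi_{4i-1}\re\Phi$ is cyclic, generated by $\partial\iota_0$. By Lemma \ref{phi} it has order $2^\alpha$, and $2^j\partial\iota_0$ is detected by $\tau^{4(i-d_j)}y_{d_j}$ for $j<\alpha$.

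The class $\partial\iota_j\in\pi_{4i-1}\re\f_{p_j}\Phi$ dies in $\f_{p_j}\BoP$, hence in $\f_{p_j}P$. Its image in $\pi_{4i-1}\re\Phi$ is an odd multiple of $2^j\partial\iota_0$. By Lemma \ref{cross}, it is zero for $j\ge\alpha$; put $\xi_j=0$ in this case. For $j<\alpha$, it lifts to $\f_{4d_j-1}\Phi$ with leading term $\tau^{4(i-d_j)}y_{d_j}$. Since $t_j\le2j$ and $d_j\ge2^{j+1}-1$, Lemma \ref{real} identifies this lift with a class
\[\xi_j\in\pi_{t_j-1,t_j-4i}\f_{4d_j-1}\Phi(R)\quad\text{with leading term}\quad\rho^{8d_j-2-t_j}\eps_{4(i-d_j)}\cdot y_{d_j}.\]

\emph{Step 3: passage to $F$.} We claim that for every $x\in\pi_{4i}L^j(F)$ and every lift $\tilde a\in\KMW(F)$ of $\bar x$, there is a lift $\tilde x\in\pi_{4i}K^j(F)$ of $x$ with $\partial\tilde x=\tilde a\xi_j$.

Let $j\equiv1,2$. Then $t_j-1\le2p_j-2$, so $\partial x_j=\xi_j$ in $\f_{p_j}\Phi$ by Lemma \ref{real}. Take $\tilde x=\tilde ax_j$.

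Let $j\equiv0,3$, and put $p=p_j=t_j/2$. Then $L^j=\s_pK^j=\T^p\EM$, so $[K^j,\Sigma\s_p\Phi]=0$. Thus $\partial\colon K^j\to\Sigma\f_p\Phi$ lifts to a map $g\colon K^j\to\Sigma\f_{p+1}\Phi$. The difference between $g(\iota_j)$ and $\re\xi_j$ is the boundary of a class $\tau^{4i-p}y$ with $y\in A_p(\Phi)$. After changing $g$ by the composite $K^j\to L^j\xrightarrow{y}\s_p\Phi\to\Sigma\f_{p+1}\Phi$, we may assume that $g(\iota_j)=\re\xi_j$.

Let $\Sigma E$ be the pushout of $L^j\leftarrow K^j\xrightarrow{g}\Sigma\f_{p+1}\Phi$, with its map $b\colon L^j\to\Sigma E$. Then $E$ is an extension of $K^{j+1}$ by $\f_{p+1}\Phi$. It has depth $2p+1$, and even depth $2p+2$ if $j\equiv3$. The class $\xi$ of Proposition \ref{evenc} is the image of $\xi_j$.

We check that $\eta\xi=0$ also for $j\equiv0$. By Lemmas \ref{real} and \ref{realkq}, $\eta\xi_j$ is an odd multiple of $g(x_{j+1})$ in $\pi_{2p,*}\f_{p+1}\Phi(R)$. The latter class dies in $E$, because $x_{j+1}$ dies in $L^j$.

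So Proposition \ref{evenc} gives $b(x)=\tilde a\xi$ in both cases. The Mayer--Vietoris sequence of the pushout provides $\tilde x$.

\emph{Step 4: the image of $\partial$.} Let $U^j=\partial(\pi_{4i}K^j(F))$. We have $U^{4i}=0$, since $\pi_{4i}K^{4i}$ is generated by $\beta^i$ and $\pi_{8i-1,4i}\Phi=0$. By Step 3 and descending induction, $U^j=0$ for $j\ge\alpha$, and $U^j$ lies in slice filtration $4d_j-1$ for $j<\alpha$.

For $j<\alpha$, let $z\in\pi_{4i}K^j(F)$ lie over $x\in\pi_{4i}L^j(F)$. The class of $\partial z$ in $\gr^{4d_j-1}\pi_{4i-1}\Phi$ is
\[\bar x\,\rho^{8d_j-2-t_j}\eps_{4(i-d_j)}\cdot y_{d_j}.\]
It lies in the unpaired summand $\HH_{4(i-d_j)}\cdot y_{d_j}$, and every $x$ occurs. If this class vanishes, Proposition \ref{nohidden} lets us choose $\tilde a$ with $\tilde a\xi_j=0$. Then $\partial z=\partial(z-\tilde x)\in U^{j+1}$. This proves the formula for $\gr U^0$.
\end{proof}

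\appendix
\section{Odd primes and characteristic 2}\label{app}

The remaining cases of Theorem \ref{B} involve no differentials. We treat them here and then deduce Corollary \ref{C}.

\begin{lemma}\label{collapse}
Suppose that $\ell$ is odd or that $\ell=\operatorname{char}F$. Then the slice spectral sequence over $F$ of an even spectrum over $S$ collapses at $E^1$.
\end{lemma}
\begin{proof}
Let $b\colon\EM\to\Sigma Y$ be a boundary map, with $Y$ even, $1$-effective and truncated. As in Proposition \ref{evenc}, $b$ has finite order. It vanishes on $\pi_0\EM$ by connectivity, so let $c>0$. If $\ell=\operatorname{char}F$, then $\pi_c\EM(F)$ is $\ell$-divisible by \cite{GL}, and $b$ vanishes on it.

Otherwise $\ell$ is odd and invertible in $F$. Put $R_n=\Z[\frac1\ell,\mu_{\ell^n}]$, with cyclic Galois group $\Gamma$. Replace $5$ by a primitive root $g$ modulo $\ell^2$, and let $N$ be the $\ell$-part of $g^{c|\Gamma|}-1$. The proof of Lemma \ref{test}(1) shows that every class in $\pi_c(\EM/N)(F)$ has the form $\tr(a\tau_N^c)$. For large $n$, the map $b$ extends to $b_N$. The class $b_N(\tau_N^c)$ lies in $\pi_{-1,-c}Y(R_n)$, which vanishes because $H^{s,w}(R_n,\Z_{(\ell)})=0$ for $s\ge3$.
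\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Lemma \ref{collapse} gives the statement at odd primes. Together with Lemma \ref{basis}, it gives (1) in characteristic $2$. In that characteristic, the two maps in the proof of Proposition \ref{zero} are surjective for all $m$. Hence $\partial=0$, which gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\ell$ be odd. The map $\MSL^+\to\kq^+$ of even spectra is surjective on $A_*$, because $A_*(\kq^+)=\Z_{(\ell)}[x_1^{*2}]$; see \cite[\S3]{NRZ}. By Lemma \ref{collapse} it is surjective on homotopy groups. The minus parts vanish unless $F$ is formally real. In that case $\pi_*\kq^-=\mathbf W(F)_{(\ell)}[\eta^{\pm1},\beta]$, and $\beta$ lifts to $\MSL$ \cite[\S6]{NRZ}. Thus the integral cokernel is $2$-primary torsion, and it equals $\partial(\pi_m\kq)$ by Theorem \ref{A}.

By Theorem \ref{B}, this group vanishes unless $m=4i>0$. In that case it has a filtration with $\alpha(i)$ quotients, each killed by $2$. All exponents $8d_j-2-t_j$ are at least $6$, and $\rho^6=0$ in $\kM(F)$ if $-1$ is a sum of $32$ squares. Finally, after inverting $\rho$, the cokernel in each weight is the group of locally constant functions from the orderings of $F$ to $\pi_{4i-1}\re\Phi=\Z/2^{\alpha(i)}$.
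\end{proof}

\end{document}
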